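\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\numberwithin{equation}{section} \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{fact*}{Fact}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\m}{\bar{\mathfrak{m}}}
\newcommand{\p}{\bar{\mathfrak{p}}}
\newcommand{\q}{\bar{\mathfrak{q}}}
\newcommand{\kk}{\bar{\kappa}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dmf}{\mathrm{D}^{-}_{\mathrm{f}}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\m}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\lt}{\otimes^{\mathrm{L}}}
\newcommand{\lcdim}{\operatorname{lc.dim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\flatdim}{\operatorname{flatdim}}
\newcommand{\projdim}{\operatorname{projdim}}

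\begin{document}
\begin{center}
{\large \bf A direct proof of the Intersection Theorem for DG-modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\leftskip10truemm \rightskip10truemm \noindent
Let $A$ be a commutative noetherian local DG-ring. A short proof of Yang's Intersection Theorem for DG-modules over $A$ is given. Earlier proofs reduce it to Foxby's theorem for complexes over a ring. Here no intersection theorem is quoted: the inequality is read off from one big Cohen-Macaulay module by means of an elementary lemma of Nakayama type. The same argument gives the sharper inequality of Ferraro and Nason, and it does not need $A$ to have bounded cohomology.

\leftskip0truemm \rightskip0truemm
\section{\bf Introduction}

The Intersection Theorem (IT) of Peskine and Szpiro \cite{PS} and Roberts \cite{R} limits how far a module of finite projective dimension can cut down the support of another module. For nonzero finitely generated modules $M,N$ over a noetherian local ring $R$, it reads
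\[
\dim_RN\leq\dim_R(M\otimes_RN)+\projdim_RM.
\]
Foxby \cite{F} allowed $M$ to be a bounded complex of flat modules of finite depth. His version rests on big Cohen-Macaulay modules, which exist by the work of Hochster \cite{H} and Andr\'e \cite{An}.

\textbf{In all that follows, $(A,\m,\kk)$ is a commutative noetherian local DG-ring and $R=\HH^0(A)$.} Thus $A^i=0$ for $i>0$, the ring $R$ is noetherian and local with maximal ideal $\m$ and residue field $\kk$, and each $\HH^i(A)$ is finitely generated over $R$. We write $\D(A)$ for the derived category, $\D^-(A)$ for the objects whose cohomology is bounded above, and $\Dmf(A)$ for those objects of $\D^-(A)$ whose cohomology is finitely generated in each degree. Complexes of $R$-modules are DG-modules via $A\to R$. By $\inf X$ and $\sup X$ we mean the infimum and supremum of $\{i\mid\HH^i(X)\neq0\}$. As in \cite{Shaul}, put
\[
\lcdim_AX=\sup\{\dim_R\HH^\ell(X)+\ell\mid\ell\in\mathbb{Z}\},\qquad
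\depth_AX=\inf\RHom_A(\kk,X).
\]

When $A$ has bounded cohomology, Yang \cite[Theorem 3.1]{Y} proved the inequality
\begin{equation}
\lcdim_AY\leq\lcdim_A(X\lt_AY)+\flatdim_AX
\tag{$\dag$}
\end{equation}
for $0\not\simeq Y\in\Dmf(A)$ and $X\in\D^-(A)$ of finite flat dimension and finite depth. That proof first expresses $\lcdim_A(X\lt_AY)$ through the modules $\HH^\ell(Y)$, using depth formulas and injective DG-modules \cite[Lemmas 2.3 and 2.4]{Y}. It then quotes Foxby's theorem over $R$. In 2026, Christensen, Ferraro and Holm \cite{CFH} strengthened Foxby's theorem, and Ferraro and Nason \cite[Theorem 4.6]{FN} improved $(\dag)$ to
\begin{equation}
\lcdim_AY\leq\sup\RG(X\lt_AY)+\depth A-\depth_AX.
\tag{$\ddag$}
\end{equation}
The proof of $(\ddag)$ also quotes the theorem over $R$, after base change formulas for depth and dimension. So both proofs leave the main step to the ring case, which has reductions of its own. For instance, the proof of \cite[Theorem 2.3]{CFH}, modelled on Foxby's, treats cyclic modules, finitely generated modules and complexes in turn.

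Our aim is to prove the theorem in one step, for rings and DG-rings together. Choose $\ell$ and a prime $\p$ in the support of $\HH^\ell(Y)$ with $\lcdim_AY=\dim R/\p+\ell$, and let $B$ be a big Cohen-Macaulay module over $R/\p$. Then $W=X\lt_A\RG(B)$ is nonzero and has no cohomology below degree $\dim R/\p-\flatdim_AX$. By clearing denominators over a suitable domain we show that $\sup(W\lt_AY)\geq\sup W+\ell$, and $(\dag)$ follows. No depth formula, injective DG-module or d\'evissage of $Y$ is involved. The one deep result that we quote is the existence of $B$, on which the earlier proofs depend as well.

Section 2 lists the standard facts that are used and proves two lemmas. The theorem is proved in Section 3, where we also observe that the Canonical Element Theorem can take the place of $B$. Section 4 deduces $(\ddag)$ and a DG-version of the New Intersection Theorem (NIT).

\section{\bf Preliminaries and two lemmas}

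{\bf Projective and flat dimensions.} We use the definitions of \cite{BSSW}, as in \cite{Y}. Namely, $\projdim_AX\leq n$ means that $\HH^i(\RHom_A(X,U))=0$ for all $U$ with bounded cohomology and all $i>n+\sup U$. Likewise, $\flatdim_AX\leq n$ means that $\HH^{-i}(U\lt_AX)=0$ for all such $U$ and all $i>n-\inf U$. Take $U=\kk$. Since $\RHom_A(X,\kk)$ is the $\kk$-dual of $\kk\lt_AX$, we get
\begin{equation}\label{dims}
-\inf(\kk\lt_AX)\leq\flatdim_AX,\qquad-\inf(\kk\lt_AX)\leq\projdim_AX.
\end{equation}

\vspace{1.5mm}
{\bf Top cohomology.} Each $U\in\D^-(A)$ has a semi-free resolution with basis in degrees $\leq\sup U$. If $U\in\Dmf(A)$, the basis can be taken finite in each degree; see \cite[Section 11.4]{Ye}. Consequently, for nonzero $U,V\in\D^-(A)$ with $u=\sup U$ and $v=\sup V$, one has
\begin{equation}\label{top}
\sup(U\lt_AV)\leq u+v,\qquad\HH^{u+v}(U\lt_AV)\cong\HH^u(U)\otimes_R\HH^v(V),
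\end{equation}
and the isomorphism is natural. For a prime $\p$ of $R$, we denote by $U_{\p}$ the localization of $U$ at the preimage of $\p$ in $A^0$, so that $\HH^i(U_{\p})=\HH^i(U)_{\p}$.

\vspace{1.5mm}
{\bf Derived torsion.} Fix $x_1,\ldots,x_r\in A^0$ whose images generate $\m$, and let $C$ be the \v{C}ech complex $\bigotimes_i(A^0\to A^0[1/x_i])$, a bounded complex of flat $A^0$-modules. Then $\RG(U)=C\otimes_{A^0}U$; see \cite{s19}. This description shows that
\begin{equation}\label{cech}
\RG(U)\lt_AV\simeq U\lt_A\RG(V),\qquad\RG(\kk)\simeq\kk.
\end{equation}
Filtering by the finitely many terms of $C$ gives a convergent spectral sequence $\HH^i_{\m}(\HH^j(U))\Rightarrow\HH^{i+j}(\RG(U))$. Since $\HH^i_{\m}(M)=0$ for every $R$-module $M$ and every $i>\dim_RM$ by \cite[Theorem 6.1.2]{BS}, it follows that
\begin{equation}\label{van}
\sup\RG(U)\leq\lcdim_AU.
\end{equation}
Finally, an $\m$-torsion $R$-module $N$ is a filtered union of modules of finite length. Hence $\HH^i(X\lt_A-)$ vanishes on $N$ whenever it vanishes on $\kk$, that is,
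\begin{equation}\label{tors}
\inf(X\lt_AN)\geq\inf(\kk\lt_AX).
\end{equation}

\vspace{1.5mm}
{\bf Big Cohen-Macaulay modules.} We need the following existence theorem.

\begin{fact*}[\cite{H,An}; see also {\cite[Theorem 2.3]{IMSW}}]
Every noetherian local ring $(S,\mathfrak{n})$ has a module $B\neq\mathfrak{n}B$ on which some system of parameters of $S$ is a regular sequence.
\end{fact*}

Computing local cohomology on this sequence gives $\HH^i_{\mathfrak{n}}(B)=0$ for $i\neq\dim S$.

The first lemma replaces all the reductions on $Y$. Its statement could also be derived from \cite[Lemma 2.3(2)]{Y} and Gruson's theorem \cite[Theorem 4.1]{V}, but we use neither. The choice of $\q$ in the proof is the usual way to produce a coassociated prime; compare \cite{Z}.

\begin{lem}\label{nak}
Let $0\not\simeq W\in\D^-(A)$ and $Y\in\Dmf(A)$. If $\p$ is a prime of $R$ with $\p\HH(W)=0$ and $\HH^\ell(Y)_{\p}\neq0$, then
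\[
\sup(W\lt_AY)\geq\sup W+\ell.
\]
\end{lem}

\begin{proof}
Set $s=\sup W$ and $M=\HH^s(W)$. As $\p M=0\neq M$ and $R$ is noetherian, there is an ideal $\q\supseteq\p$ which is maximal subject to $\q M\neq M$. Put $T=R/\q$ and $D=M/\q M\neq0$. By maximality, $aD=D$ for every nonzero $a\in T$. In particular, a product of nonzero elements of $T$ is nonzero, so $T$ is a domain. Let $K$ be its field of fractions.

Represent $Y\lt_AT$ by a complex $P$ of finitely generated free $T$-modules, and set $t=\sup Y_{\q}$. Then $t\geq\ell$ because $\q\supseteq\p$. By \eqref{top} over $A_{\q}$ and Nakayama's lemma,
\[
\HH^t(P\otimes_TK)\cong\HH^t(Y)_{\q}\otimes_{R_{\q}}K\neq0.
\]
So $P^t\otimes_TK$ has a cycle $z$ and a linear form $\lambda$, vanishing on boundaries, with $\lambda(z)\neq0$. Clearing denominators, we may assume that $z\in P^t$ and $\lambda(P^t)\subseteq T$. This gives chain maps $T[-t]\to P\to T[-t]$ whose composite is multiplication by $a=\lambda(z)\neq0$. By \eqref{top}, the functor $\HH^{s+t}(W\lt_A-)$ turns them into maps
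\[
D\longrightarrow\HH^{s+t}(W\lt_AY\lt_AT)\longrightarrow D
\]
whose composite has image $aD=D\neq0$. Thus the middle term is nonzero, and \eqref{top} yields $\sup(W\lt_AY)\geq s+t\geq s+\ell$.
\end{proof}

The second lemma only translates the hypothesis on depth. It is the familiar Koszul argument; see \cite{F} for rings and \cite[Section 3]{FN2} for DG-rings with bounded cohomology.

\begin{lem}\label{dep}
If $X\in\D^-(A)$ and $\depth_AX<\infty$, then $\kk\lt_AX\not\simeq0$.
\end{lem}

\begin{proof}
Let $X_0=X$ and let $X_i$ be the cone of $x_i\colon X_{i-1}\to X_{i-1}$. Since $x_i\kk=0$, the cohomology of $\RHom_A(\kk,X_{i-1})$ embeds in that of $\RHom_A(\kk,X_i)$. Hence $X_r\not\simeq0$, and so $R\lt_AX_r\not\simeq0$ by \eqref{top}. Now $R\lt_AX_r\simeq L\lt_AX$, where $L$ is the Koszul complex over $R$ on the images of $x_1,\ldots,x_r$. The complex $L$ is bounded and its cohomology modules are $\kk$-vector spaces, so $\kk\lt_AX\simeq0$ would force $L\lt_AX\simeq0$.
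\end{proof}

\section{\bf Intersection Theorem}

Parts (1) and (2) below are \cite[Theorem 3.1]{Y}, without the assumption that $A$ has bounded cohomology. Comparing the infimum and the supremum of a complex built from a big Cohen-Macaulay module is a classical idea; see \cite{F}, \cite[Section 2]{IMSW} and \cite[Proposition 2.1]{CFH}. Lemma \ref{nak} lets us apply it to an arbitrary $Y$ at once.

\begin{thm}\label{main}
Let $X\in\D^-(A)$ and $0\not\simeq Y\in\Dmf(A)$. If $\kk\lt_AX\not\simeq0$, then
\begin{equation}\label{sharp}
\lcdim_AY+\inf(\kk\lt_AX)\leq\sup\RG(X\lt_AY).
\end{equation}
In particular, the following statements hold.

$(1)$ If $\flatdim_AX<\infty$ and $\depth_AX<\infty$, then
\[
\lcdim_AY\leq\lcdim_A(X\lt_AY)+\flatdim_AX.
\]

$(2)$ If $0\not\simeq X\in\Dmf(A)$ and $\projdim_AX<\infty$, then
\[
\lcdim_AY\leq\lcdim_A(X\lt_AY)+\projdim_AX.
\]
\end{thm}

\begin{proof}
Since $0\not\simeq Y\in\D^-(A)$ and $\dim R<\infty$, the supremum defining $\lcdim_AY$ is attained. So there are an integer $\ell$ and a prime $\p$ with $\HH^\ell(Y)_{\p}\neq0$ and $\lcdim_AY=d+\ell$, where $d=\dim R/\p$. Let $B$ be a big Cohen-Macaulay module over $R/\p$, and set
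\[
W=X\lt_A\RG(B)\simeq X\lt_A\HH^d_{\m}(B)[-d].
\]
Then $W\in\D^-(A)$ and $\p\HH(W)=0$. By \eqref{cech},
\[
\kk\lt_AW\simeq(\kk\lt_AX)\otimes_{\kk}(\kk\lt_AB).
\]
Both factors are nonzero, the second because its $\HH^0$ is $B/\m B$. Hence $W\not\simeq0$, and
\begin{align*}
\sup\RG(X\lt_AY)
&\geq\sup(\RG(X\lt_AY)\lt_AB)\\
&=\sup(W\lt_AY)\\
&\geq\sup W+\ell\\
&\geq\inf W+\ell\\
&\geq\inf(\kk\lt_AX)+d+\ell,
\end{align*}
where the five steps are, in order, by \eqref{top}, \eqref{cech}, Lemma \ref{nak}, $W\not\simeq0$ and \eqref{tors}. This proves \eqref{sharp}.

The condition $\kk\lt_AX\not\simeq0$ holds in (1) by Lemma \ref{dep}, and in (2) by \eqref{top} and Nakayama's lemma. Both inequalities now follow from \eqref{sharp}, \eqref{dims} and \eqref{van}.
\end{proof}

\begin{rem}{\rm
The proof also runs on the Canonical Element Theorem, with no big Cohen-Macaulay module. Let $S=R/\p$, let $\Omega$ be the $d$th syzygy of $\kk$ over $S$, and let $\varepsilon\colon\kk\to\Omega[d]$ be the canonical morphism in $\D(S)$. That theorem says that the map $\kk\to\HH^d_{\m}(\Omega)$ induced by $\varepsilon$ is nonzero. In mixed characteristic it follows from the Direct Summand Theorem by \cite{H83}.

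Put $N=\HH^d_{\m}(S)$ and let $\tau\colon\RG(S)\to N[-d]$ be the truncation. In the identity
\[
(\Omega[d]\lt_S\tau)\circ(\varepsilon\lt_S\RG(S))=(\varepsilon\lt_SN[-d])\circ(\kk\lt_S\tau),
\]
the left side is nonzero on $\HH^0$, since $\HH^0(\Omega[d]\lt_S\tau)$ is bijective by \eqref{top}. So $\kk\lt_S\tau$ is nonzero on cohomology, and the same is true of
\[
\kk\lt_S(X\lt_A\tau)\cong(\kk\lt_AX)\otimes_{\kk}(\kk\lt_S\tau).
\]
Thus $X\lt_A\tau$ is a nonzero morphism in $\D(S)$ from $W'=X\lt_A\RG(S)$ to $X\lt_AN[-d]$. This forces $W'\not\simeq0$ and, by \eqref{tors},
\[
\sup W'\geq\inf(X\lt_AN[-d])\geq\inf(\kk\lt_AX)+d.
\]
The first three steps of the chain in the proof of Theorem \ref{main}, with $S,W'$ in place of $B,W$, now give \eqref{sharp}.}
\end{rem}

\section{\bf Applications}

We record two consequences of \eqref{sharp}. The first is \cite[Theorem 4.6]{FN}.

\begin{prop}
Assume that $A$ and $X$ have bounded cohomology, and that $\flatdim_AX$ and $\depth_AX$ are finite. Then $(\ddag)$ holds for every $0\not\simeq Y\in\Dmf(A)$.
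\end{prop}

\begin{proof}
Under these hypotheses one has $-\inf(\kk\lt_AX)=\depth A-\depth_AX$ by the Auslander-Buchsbaum formula \cite[Corollary 4.2]{FN}. In view of Lemma \ref{dep}, the inequality $(\ddag)$ is therefore a restatement of \eqref{sharp}.
\end{proof}

The second extends the DG-version of NIT in \cite[Proposition 4.4(1)]{Y} to infinite bases and to DG-rings with unbounded cohomology.

\begin{prop}
Let $F$ be a semi-free DG-module with a basis, finite or not, in degrees $-n,\ldots,0$. If $\kk\otimes_AF\not\simeq0$ and $\dim_R\HH^i(F)\leq-i$ for all $i$, then $\lcdim A\leq n$.
\end{prop}

\begin{proof}
One has $\inf(\kk\otimes_AF)\geq-n$ and $\lcdim_AF\leq0$. Apply \eqref{sharp} with $X=F$ and $Y=A$, and then \eqref{van}.
\end{proof}

For $A=R$, this contains NIT over every noetherian local ring. Any proof of Theorem \ref{main} must therefore prove or quote a result at least as strong as NIT.

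\end{document}
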